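\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\smallskip}

\title{A short approach to the Boltzmann equation for Haldane statistics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
Arkeryd and Nouri stated local and global well-posedness theorems for the Boltzmann equation with Haldane statistics on a torus. We replace their Bony functional and mass density estimates by a comparison with one space-homogeneous equation. Existence and the conservation laws are obtained in the full generality of their theorems, with fewer assumptions. Uniqueness and Lipschitz stability are obtained under one additional condition at large velocities. It holds for all their data when the kernel is of Maxwellian type, and for all their kernels when the datum stays away from saturation at infinity. When it fails, the original argument appears to be incomplete, and we leave uniqueness and stability open.

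\section{The Boltzmann equation for Haldane statistics.}
In \cite{AN2}, Arkeryd and Nouri studied the Cauchy problem
\begin{equation}\label{eq}
\partial_tf+\bar v\cdot\nabla_xf=Q(f),\quad f(0,\cdot,\cdot)=f_0,\qquad (t,x,v)\in\R_+\times\T^k\times\R^3,
\end{equation}
on the unit torus $\T^k$, $k\in\{1,2,3\}$, with $\bar v=(v_1,\dots,v_k)$. Here
\[
Q(f)(v)=\int_{\R^3\times S^2}B\,\big(f'f'_*F(f)F(f_*)-ff_*F(f')F(f'_*)\big)\,dv_*dn,
\]
where $f_*$, $f'$, $f'_*$ stand for $f$ evaluated at $v_*$ and at
\[
v'=v-((v-v_*)\cdot n)n,\qquad v'_*=v_*+((v-v_*)\cdot n)n .
\]
For a fixed $\alpha\in\,]0,1[$, the filling factor is
\[
F(y)=(1-\alpha y)^\alpha(1+(1-\alpha)y)^{1-\alpha},\qquad 0\le y\le 1/\alpha .
\]
This operator was proposed in \cite{BBM} for quasi-particles obeying Haldane's exclusion principle \cite{H}. The endpoints $\alpha=0$ and $\alpha=1$ correspond to bosons and fermions. There $F$ is affine and the quartic terms of $Q$ cancel. In between they do not cancel, and $F$ is only H\"older continuous at the saturation value $1/\alpha$.

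The space-homogeneous problem was treated in \cite{A}, and the slab with two-dimensional velocities in \cite{AN1}. For three-dimensional velocities, \cite{AN2} states local well-posedness for $k=1$, and global well-posedness for $k\le3$ and very soft kernels. A large part of that paper is spent on bounding $\int\sup_xf\,dv$, by means of a Bony functional in the local case.

The present proof rests on two observations. First, $f$ lies below the solution of a space-homogeneous equation with only a gain term. This controls the mass density and the large velocities at once, for every $k$. Second, to compare two solutions it is enough that one of them leaves the saturation value, at a rate which may decrease with $|v|$ as long as the gain term decreases accordingly.

Upper barriers of this kind go back to Kaniel and Shinbrot \cite{KS}. The initial layer, the lower bound for the collision frequency behind it, and the linear growth estimate for very soft kernels are ideas from \cite{A,AN1,AN2}. The truncation in Lemma \ref{approx} is in the spirit of Dolbeault \cite{D}, and the change of variables in Lemma \ref{geom} is of the type used in \cite{ADVW}. Section \ref{compact} uses velocity averaging and the compactness of the gain term, following Lions \cite{L}.

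\section{The main results.}
The assumptions \eqref{B1}--\eqref{f2} below are those of \cite{AN2}. The kernel $B=B(|v-v_*|,\theta)$, where $\cos\theta=n\cdot\frac{v-v_*}{|v-v_*|}$, is measurable. For some positive $B_0,\gamma,\gamma'$,
\begin{align}
&0\le B\le B_0,\label{B1}\\
&B(u,\theta)=0\quad\text{unless}\quad u\ge\gamma\ \text{ and }\ \gamma'\le|\cos\theta|\le1-\gamma',\label{B2}\\
&c_\Gamma:=\int b_\Gamma(\theta)\,dn>0\quad\text{for all }\Gamma\ge\gamma,\quad\text{where } b_\Gamma(\theta)=\inf_{\gamma\le u\le\Gamma}B(u,\theta).\label{B3}
\end{align}
Suprema and infima in $(t,x,v)$ are essential ones. With $M_0=\sup_xf_0$ and $m_0=\inf_xf_0$, the conditions on the datum are
\begin{align}
&0\le f_0\le1/\alpha,\qquad(1+|v|^2)f_0\in L^1(\T^k\times\R^3),\qquad c_0:=\int M_0\,dv<\infty,\label{f1}\\
&m_0(v)>0\quad\text{for a.a. }v.\label{f2}
\end{align}
Call $B$ integrable if $\|B\|_1:=\int B(|z|,\theta)\,dzdn<\infty$, and put
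\[
T_0=\infty\ \text{ if $B$ is integrable},\qquad T_0=\frac{\alpha^2}{4\pi B_0c_0}\ \text{ otherwise}.
\]
Write $\|\cdot\|$ for the norm of $L^1=L^1(\T^k\times\R^3)$, and $f^\sharp(t,x,v)=f(t,x+t\bar v,v)$.

\begin{definition}
A strong solution on an interval $I$ is a function $f$ with values in $[0,1/\alpha]$, such that $f^\sharp\in C^1(I;L^1)$ and $\frac d{dt}f^\sharp=Q(f)^\sharp$.
\end{definition}
The $C^1$ regularity in \cite{AN2} has to be read in this way, along characteristics, since $f_0$ has no regularity in $x$.

\begin{theorem}\label{th-ex}
Assume \eqref{B1}, \eqref{B2} and \eqref{f1}, and let $k\in\{1,2,3\}$. Then \eqref{eq} has a strong solution $f$ on $[0,T_0[$ which conserves mass, momentum and energy. For $T<T_0$, the mass density $\int\sup_{[0,T]\times\T^k}f\,dv$ is bounded in terms of $\alpha$, $B$, $c_0$ and $T$.
\end{theorem}
For uniqueness we add the condition that, for some $s\ge0$,
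\begin{equation}\label{H}
\int|v|^sM_0\,dv<\infty\quad\text{and}\quad\liminf_{|v|\to\infty}|v|^{\frac s{1-\alpha}}\big(1-\alpha M_0(v)+c_{2|v|}\big)>0.\tag{H}
\end{equation}
Denote by $\Lambda(g)$ the supremum of $\int Bg_*\,dv_*dn$ over all its variables.

\begin{theorem}\label{th-un}
Assume \eqref{B1}--\eqref{f2} and \eqref{H}, and let $T<T_0$. There is a constant $C$ such that every strong solution $g$ on $[0,T]$ with $\Lambda(g)<\infty$ satisfies
\[
\sup_{t\le T}\|f(t)-g(t)\|\le Ce^{C\Lambda(g)}\|f_0-g(0)\| .
\]
In particular $f$ is the only such solution with initial value $f_0$.
\end{theorem}

\noindent\underline{\bf Remarks.}\\
1. The local theorem of \cite{AN2} assumes \eqref{B1}--\eqref{f2} and $k=1$. The global one allows $k\le3$, and adds $\int|v|^2M_0\,dv<\infty$ and $B=B_1(u)B_2(\theta)$, with $B_1\le cu^{-3-\eta}$, $\eta>0$, and $B_2$ bounded. Such a kernel is integrable. Hence Theorem \ref{th-ex} contains the existence and conservation statements of both.

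\smallskip\noindent
2. If $B$ is integrable, then $\Lambda(g)\le\|B\|_1/\alpha$ for all $g$, so uniqueness and stability hold among all strong solutions. Otherwise they hold among solutions of bounded mass density, a bound that the uniqueness proof of \cite{AN2} also uses. Theorem \ref{th-ex} provides it uniformly for all data with $\int\sup_xg(0)\,dv\le c_0$. The perturbed datum need not satisfy \eqref{f2} or \eqref{H}.

\smallskip\noindent
3. Condition \eqref{H} holds in each of the following cases:
\begin{itemize}
\item $\inf_\Gamma c_\Gamma>0$, as for kernels of Maxwellian type, with any datum ($s=0$);
\item $\limsup_{|v|\to\infty}M_0(v)<1/\alpha$, with any kernel ($s=0$);
\item $c_\Gamma\ge c\,\Gamma^{-p}$ and $\int|v|^{p(1-\alpha)}M_0\,dv<\infty$ ($s=p(1-\alpha)$).
\end{itemize}
It can thus fail only if $c_\Gamma\to0$ and $f_0$ approaches $1/\alpha$ at arbitrarily large velocities.

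\smallskip\noindent
4. Condition \eqref{H} is not assumed in \cite{AN2}, so \emph{Theorem \ref{th-un} falls short of the uniqueness and stability stated there}. We could not complete the argument of \cite{AN2} in the remaining case. Its Lemma 6.1 gives an initial layer $f^\sharp\le1/\alpha-b_Vt$ only for $|v|<V$. In the existence step, $b_V$ enters the Gronwall exponent while $V$ grows with the required accuracy, so the time step is not bounded from below. In the uniqueness step, one constant is used for all $v$. But for a very soft kernel there is no uniform layer if $f_0=1/\alpha$ on a set with positive measure outside every ball in $v$. Indeed, on that set $1-\alpha f^\sharp\le\alpha^{-2}t\sup_{t,x}\int Bf_*\,dv_*dn$, and this supremum tends to $0$ as $|v|\to\infty$. We do not know whether uniqueness holds without \eqref{H}.

\medskip
Section \ref{mass} constructs the barrier and the approximations. Section \ref{wp} proves existence, uniqueness and stability under \eqref{H}, by Gronwall's lemma. Section \ref{compact}, which is not needed in that case, proves existence in general. The conservation laws are in Section \ref{cons}.

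\section{Approximations and control of the mass density.}\label{mass}
This section uses only \eqref{B1}, \eqref{B2} and \eqref{f1}. The function $F$ is concave, being a weighted geometric mean of affine functions, and $F'(0)=1-2\alpha\le1$. Its second factor is $1$-Lipschitz with values in $[1,1/\alpha]$. Since $|p^\alpha-q^\alpha|\le p^{\alpha-1}|p-q|$ for $p>0$, $q\ge0$, it follows that
\begin{align}
&(1-\alpha y)^\alpha\le F(y)\le\alpha^{-1}(1-\alpha y)^\alpha,\label{F1}\\
&|F(y)-F(z)|\le2(1-\alpha y)^{\alpha-1}|y-z|,\qquad y<1/\alpha.\label{F2}
\end{align}
The measure $B\,dvdv_*dn$ is invariant under the two maps $(v,v_*,n)\mapsto(v',v'_*,-n)$ and $(v,v_*,n)\mapsto(v_*,v,-n)$, called the symmetries below. Let
\[
G(h)=\int Bh'h'_*\,dv_*dn
\]
be the classical gain term.

\begin{lemma}\label{geom}
Let $h\ge0$ belong to $L^1(\R^3)$. If $b(\theta)\ge0$ vanishes outside the angular range in \eqref{B2}, then
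\begin{equation}\label{cv}
\int b(\theta)(h'+h'_*)\,dv_*dn\le2(\gamma')^{-3}\|h\|\int b\,dn .
\end{equation}
If $\psi(v)=\min\{|v|^s,L\}$ with $s\ge0$ and $L>0$, then
\begin{equation}\label{mom}
\int\psi\,G(h)\,dv\le2^{3+s/2}\pi B_0\|h\|\int\psi h\,dv .
\end{equation}
\end{lemma}
\pf{Lemma \ref{geom}}
Fix $v$, $r=|v-v_*|$ and $\theta$. By rotation invariance, $v'$ and $v'_*$ are uniformly distributed on the spheres with centre $v$ and radii $r|\cos\theta|$ and $r\sin\theta$. Integrating against $r^2dr$ shows that the left side of \eqref{cv} equals $\|h\|\int b(\theta)(|\cos\theta|^{-3}+\sin^{-3}\theta)\,dn$. On the support of $b$, both $|\cos\theta|$ and $\sin\theta\ge1-|\cos\theta|$ are at least $\gamma'$.

The left side of \eqref{mom} equals $\int B\psi'hh_*\,dvdv_*dn$. Moreover $\psi'\le2^{s/2}(\psi+\psi_*)$, because $|v'|^2\le|v|^2+|v_*|^2$. \cqfd

\begin{lemma}\label{barrier}
The problem
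\[
\partial_tM=\alpha^{-2}G(N),\qquad N=\min\{|M|,1/\alpha\},\qquad M(0)=M_0,
\]
has a solution $M\in C^1([0,T_0[\,;L^1(\R^3))$, nondecreasing in $t$, with $\|M(t)\|$ bounded in terms of $\alpha,B,c_0,t$. If $\int|v|^sM_0\,dv$ is finite, so is $\int|v|^sM(t)\,dv$.
\end{lemma}
\pf{Lemma \ref{barrier}}
The right side is nonnegative and Lipschitz on bounded subsets of $L^1(\R^3)$. So there is a nondecreasing solution for as long as $\|M\|$ stays bounded. Now
\[
\frac d{dt}\|M\|=\alpha^{-2}\int BNN_*\,dvdv_*dn\le\min\big\{4\pi B_0\alpha^{-2}\|M\|^2,\ \alpha^{-3}\|B\|_1\|M\|\big\},
\]
which bounds $\|M(t)\|$ for $t<T_0$. For the moment, apply \eqref{mom} and Gronwall's lemma to $\int\psi M\,dv$, and let $L\to\infty$. \cqfd

From now on fix $T<T_0$. Constants $c,C>0$ may depend on $\alpha,B,f_0,T$, but not on the index $j$ introduced below. Put
\[
\bar N=N(T),\qquad\K=\{h\in L^1:\ 0\le h\le\bar N\}.
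\]
For $h\in\K$ we have $\Lambda(h)\le C$ and $G(h)\le G(\bar N)\in L^1(\R^3)$. One of $|v'|$, $|v'_*|$ is at least $|v|/\sqrt2$. Bounding the factor $\bar N$ at the other velocity by $1/\alpha$ and using \eqref{cv} gives
\begin{equation}\label{tail}
G(\bar N)(v)\le C\int_{|w|\ge|v|/\sqrt2}\bar N(w)\,dw\le C .
\end{equation}
Let $Q_\Phi$ denote the collision operator with $F$ replaced by $\Phi$.

\begin{lemma}\label{diff}
Let $\Phi,\Psi$ be continuous maps of $[0,1/\alpha]$ into itself. For $h\in\K$, and $g\in L^1$ with values in $[0,1/\alpha]$ and $\Lambda(g)<\infty$,
\[
\|Q_\Phi(h)-Q_\Psi(g)\|\le C(1+\Lambda(g))\|h-g\|+C\big\|G(\bar N)\big(\Phi(h)-\Psi(g)\big)\big\| .
\]
\end{lemma}
\pf{Lemma \ref{diff}}
The first symmetry exchanges the gain and loss integrands. So the left side is at most twice the integral, against $B\,dxdvdv_*dn$, of
\begin{align*}
|h'h'_*\Phi(h)\Phi(h_*)-g'g'_*\Psi(g)\Psi(g_*)|\le{}&\alpha^{-2}\big(|h'-g'|h'_*+g'|h'_*-g'_*|\big)\\
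&+\alpha^{-1}h'h'_*\big(|\Phi(h)-\Psi(g)|+|\Phi(h_*)-\Psi(g_*)|\big).
\end{align*}
By the symmetries, the first line on the right contributes at most $\alpha^{-2}(\Lambda(h)+\Lambda(g))\|h-g\|$, and the second at most $2\alpha^{-1}\|G(h)(\Phi(h)-\Psi(g))\|$. \cqfd

For $j\ge1$ set
\[
F_j(y)=\min\{F(y),\,j(1-\alpha y)\},\qquad Q_j=Q_{F_j}.
\]
Each $F_j$ is Lipschitz, vanishes at $1/\alpha$, and is at least $\frac12$ on $[0,\frac1{2\alpha}]$. By Dini's theorem, $F_j\to F$ uniformly. Lemma \ref{diff} and \eqref{tail} show that $Q_j$ is Lipschitz on $\K$, and that
\begin{equation}\label{epsj}
\varepsilon_j:=\sup_{h\in\K}\|Q_j(h)-Q(h)\|\le C\|F_j-F\|_\infty\to0 .
\end{equation}
In particular $Q$ is continuous on $\K$.

\begin{lemma}\label{approx}
For each $j$ there is $f_j\in C([0,T_0[\,;L^1)$ such that
\begin{equation}\label{eqj}
f_j^\sharp(t)=f_0+\int_0^tQ_j(f_j)^\sharp\,d\tau,\qquad0\le f_j(t)\le N(t).
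\end{equation}
If a subsequence converges in $C([0,T];L^1)$, its limit $f$ is a strong solution on $[0,T]$ with $f(t)\in\K$.
\end{lemma}
\pf{Lemma \ref{approx}}
Let $P_th=\max\{0,\min\{h,N(t)\}\}$. The map $h\mapsto Q_j(P_th)$ is continuous in $t$ and Lipschitz on $L^1$, uniformly for $t\le T$. Picard iteration gives a unique solution of the equation in \eqref{eqj} with $Q_j(P_\tau f_j)$ in place of $Q_j(f_j)$, on every $[0,T]$.

Along almost every characteristic, the derivative of $f_j^\sharp$ is at most $\alpha^{-2}G(N)=\partial_tM$. Hence $f_j\le M$. Where $f_j<0$ we have $P_tf_j=0$, so the derivative is nonnegative. Where $f_j>1/\alpha$ we have $P_tf_j=1/\alpha$, so it is nonpositive. Therefore $0\le f_j\le N$ and $P_tf_j=f_j$.

By \eqref{epsj} and the continuity of $Q$ on $\K$, one can pass to the limit in \eqref{eqj}, and $Q(f)^\sharp\in C([0,T];L^1)$. \cqfd

We shall write $Q_j(f_j)=F_j(f_j)\tilde\nu_j-f_j\nu_j$, where on $[0,T]$
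\begin{align*}
&\tilde\nu_j=\int Bf_j'f'_{j*}F_j(f_{j*})\,dv_*dn\le\alpha^{-1}G(\bar N),\\
&\nu_j=\int Bf_{j*}F_j(f_j')F_j(f'_{j*})\,dv_*dn\le C.
\end{align*}

\section{Well-posedness of the Cauchy problem.}\label{wp}
In this section the assumptions are those of Theorem \ref{th-un}, and $t\in[0,T]$.

\step{First step: the initial layer.}
\begin{lemma}\label{freq}
There are $R\ge\gamma$ and $c>0$ such that $\nu_j(t,x,v)\ge c\,c_\Gamma$ whenever $\Gamma\ge|v|+R$.
\end{lemma}
\pf{Lemma \ref{freq}}
Since $\nu_j\le C$, equation \eqref{eqj} gives $f_j\ge e^{-CT}m_0$. The set $S=\{\bar N>\frac1{2\alpha}\}$ has finite measure, and $F_j(f_j)\ge\frac12$ outside it. Thus
\[
F_j(f_j')F_j(f'_{j*})\ge\tfrac14\big(1-1_S(v')-1_S(v'_*)\big).
\]
By \eqref{f2}, $R$ can be taken so large that $E=\{w:\ |w|\le R,\ m_0(w)\ge1/R\}$ satisfies
\[
|E|\ge1+\tfrac43\pi\gamma^3+2(\gamma')^{-3}|S| .
\]
In $\nu_j$ keep only the $v_*\in E$ with $|v-v_*|\ge\gamma$. For these $B\ge b_\Gamma$. Using \eqref{cv} with $b=b_\Gamma$ and $h=1_S$,
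\[
\nu_j\ge\frac{e^{-CT}}{4R}\,c_\Gamma\Big(|E|-\tfrac43\pi\gamma^3-2(\gamma')^{-3}|S|\Big)\ge\frac{e^{-CT}}{4R}\,c_\Gamma .
\]
\cqfd

\begin{lemma}\label{layer}
Let $\sigma(v)=(1+|v|)^{-s/(1-\alpha)}$, with $s$ as in \eqref{H}. Then $1-\alpha f_j\ge c\,\sigma t$, and
\begin{equation}\label{lip}
G(\bar N)\,|F(f_j)-F(y)|\le Ct^{\alpha-1}|f_j-y|,\qquad t>0,\quad0\le y\le1/\alpha .
\end{equation}
\end{lemma}
\pf{Lemma \ref{layer}}
By Lemma \ref{barrier}, $\int(1+|v|)^s\bar N\,dv<\infty$. So by \eqref{tail} the function
\[
\zeta(v)=\alpha^{-1}\sigma^{\alpha-1}G(\bar N)
\]
is bounded and tends to $0$ at infinity. Fix a characteristic and let $z=(1-\alpha f_j^\sharp)/\sigma$. By \eqref{F1},
\begin{equation}\label{ode}
\dot z\ge\sigma^{-1}\alpha f_j^\sharp\nu_j^\sharp-\zeta z^\alpha .
\end{equation}
By \eqref{H}, there are $\delta\in\,]0,1]$ and $V\ge R$ such that
\[
1-\alpha M_0+c_{2|v|}\ge2\delta\sigma\quad\text{and}\quad\zeta T\le\delta/2\qquad\text{for }|v|>V.
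\]

Suppose first that $|v|>V$ and $1-\alpha M_0\ge\delta\sigma$. Then $z(0)\ge\delta$, and $\dot z\ge-\zeta$ wherever $z\le1$. Hence $z\ge\delta/2$ on $[0,T]$.

For all other $v$, either $|v|\le V$, or $|v|>V$ and $c_{2|v|}\ge\delta\sigma$. Lemma \ref{freq}, with $\Gamma=V+R$ or $\Gamma=2|v|$, gives $\nu_j\ge4\kappa\sigma$ for a constant $\kappa>0$. Choose $\mu\in\,]0,\frac12]$ with $\mu^\alpha\sup\zeta\le\kappa$. Wherever $z\le\mu$ we have $\alpha f_j^\sharp\ge\frac12$, so \eqref{ode} gives $\dot z\ge\kappa$. Hence $z\ge\min\{\kappa t,\mu\}$.

In both cases $z\ge ct$. Finally \eqref{lip} follows from \eqref{F2}, since $G(\bar N)(1-\alpha f_j)^{\alpha-1}\le\alpha\zeta\,(ct)^{\alpha-1}$. \cqfd

\step{Second step: existence, uniqueness and stability.}
Let $g\in C([0,T];L^1)$ take values in $[0,1/\alpha]$, with $\Lambda(g)<\infty$. Suppose that it solves the equation up to an error,
\[
g^\sharp(t)=g(0)+\int_0^t(Q(g)+\mathcal E)^\sharp\,d\tau,\qquad\|\mathcal E(\tau)\|\le\varepsilon .
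\]
By \eqref{epsj}, Lemma \ref{diff} with $\Phi=\Psi=F$, and \eqref{lip},
\[
\|f_j(t)-g(t)\|\le\|f_0-g(0)\|+T(\varepsilon_j+\varepsilon)+C\int_0^t\big(\Lambda(g)+\tau^{\alpha-1}\big)\|f_j-g\|\,d\tau .
\]
As $\tau^{\alpha-1}$ is integrable, Gronwall's lemma yields
\begin{equation}\label{stab}
\sup_{t\le T}\|f_j(t)-g(t)\|\le Ce^{C\Lambda(g)}\big(\|f_0-g(0)\|+\varepsilon_j+\varepsilon\big).
\end{equation}
Taking $g=f_l$ and $\varepsilon=\varepsilon_l$ shows that $(f_j)$ is a Cauchy sequence in $C([0,T];L^1)$. By Lemma \ref{approx}, its limit $f$ is a strong solution. Taking for $g$ a strong solution, so that $\varepsilon=0$, and letting $j\to\infty$ proves Theorem \ref{th-un}. \cqfd

\section{Existence in the general case.}\label{compact}
Here only \eqref{B1}, \eqref{B2} and \eqref{f1} are assumed. Two classical results are used.
\begin{itemize}
\item Velocity averaging \cite{GLPS}. If $(h_j)$ and $(\partial_th_j+\bar v\cdot\nabla_xh_j)$ are bounded in $L^\infty(]0,T[\times\T^k\times\R^3)$ and $\varphi\in C_c(\R^3)$, then $(\int h_j\varphi\,dv)$ is relatively compact in $L^2(]0,T[\times\T^k)$.
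\item The Funk transform $\mathcal Rq(n)=\int_{S^2\cap n^\perp}q(e)\,de$ multiplies spherical harmonics of degree $l$ by $2\pi P_l(0)$, where $P_l$ is the Legendre polynomial \cite{F}. Since $P_l(0)\to0$, it is compact on $L^2(S^2)$.
\end{itemize}

\begin{lemma}\label{funk}
Let $a_j\rightharpoonup a$ weakly-$*$ in $L^\infty(\R^3)$. For each $v\in\R^3$ and $K\in L^1(\R^3\times S^2)$,
\[
\int K(v_*,n)\,a_j'a'_{j*}\,dv_*dn\to\int K(v_*,n)\,a'a'_*\,dv_*dn .
\]
\end{lemma}
\pf{Lemma \ref{funk}}
Write $v_*=v+rn+\rho e$, with $r\in\R$, $\rho>0$ and $e\in S^2\cap n^\perp$. Then $v'=v+rn$, $v'_*=v+\rho e$ and $dv_*=\rho\,drd\rho de$. Since $(a_j)$ is bounded, by density it suffices to take $K=k_1(r)k_2(\rho)p(n)q(e)$, with continuous compactly supported factors. The integral then equals $\int_{S^2}A_j\,\mathcal RC_j\,dn$, where
\[
A_j(n)=p(n)\int k_1(r)a_j(v+rn)\,dr,\qquad C_j(e)=q(e)\int k_2(\rho)a_j(v+\rho e)\rho\,d\rho .
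\]
Both sequences converge weakly in $L^2(S^2)$ to the corresponding functions built from $a$. So $(\mathcal RC_j)$ converges strongly, and the lemma follows. \cqfd

\pf{the existence statement in Theorem \ref{th-ex}}
Put $a_j=F_j(f_j)$. Along a subsequence, $f_j\rightharpoonup f$ and $a_j\rightharpoonup a$ weakly-$*$ in $L^\infty$, and $f(t)\in\K$ for a.a. $t\le T$. By \eqref{tail}, $(Q_j(f_j))$ is bounded in $L^\infty$. So velocity averaging applies to $\beta(f_j)$ for every $C^1$ function $\beta$. Since $F$ is a uniform limit of such functions and $F_j\to F$ uniformly, $\int a_j\varphi\,dv\to\int a\varphi\,dv$ in $L^2$. Let $\varphi$ run through a countable set that is dense in $L^1(\R^3)$. After a diagonal extraction, valid for all $T<T_0$,
\begin{equation}\label{ae}
a_j(t,x,\cdot)\rightharpoonup a(t,x,\cdot)\quad\text{weakly-$*$ in }L^\infty(\R^3),\quad\text{for a.a. }(t,x).
\end{equation}
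Define $\tilde\nu=\int Bf'f'_*a_*\,dv_*dn$ and $\nu=\int Bf_*a'a'_*\,dv_*dn$. Then
\begin{align*}
&\tilde\nu_j-\tilde\nu=\int B(f_j'f'_{j*}-f'f'_*)a_{j*}\,dv_*dn+I_j,&&I_j=\int Bf'f'_*(a_{j*}-a_*)\,dv_*dn,\\
&\nu_j-\nu=\int B(f_{j*}-f_*)a_j'a'_{j*}\,dv_*dn+J_j,&&J_j=\int Bf_*(a_j'a'_{j*}-a'a'_*)\,dv_*dn.
\end{align*}
By \eqref{ae} and Lemma \ref{funk}, $I_j$ and $J_j$ tend to $0$ almost everywhere. Also $|I_j|\le CG(\bar N)$ and $|J_j|\le C$. By dominated convergence, $I_j$ and $\bar NJ_j$ tend to $0$ in $L^1(]0,T[\times\T^k\times\R^3)$. The two other integrals, the second one multiplied by $\bar N$, have norm at most $C\|f_j-f\|$. Consequently
\begin{equation}\label{frozen}
Q_j(f_j)=F(f_j)\tilde\nu-f_j\nu+\mathcal E_j,\qquad\int_0^t\|\mathcal E_j\|\,d\tau\le C\int_0^t\|f_j-f\|\,d\tau+o(1)
\end{equation}
as $j\to\infty$, for $t\le T$.

The concavity of $F$ and $F'(0)\le1$ give $(F(y)-F(z))\,\mathrm{sgn}(y-z)\le|y-z|$. Moreover $0\le\tilde\nu\le C$ and $\nu\ge0$. Subtract the equations for $f_j$ and $f_l$, multiply by $\mathrm{sgn}(f_j-f_l)$, and integrate along characteristics:
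\begin{equation}\label{cauchy}
\|f_j(t)-f_l(t)\|\le\int_0^t\big(C\|f_j-f_l\|+\|\mathcal E_j\|+\|\mathcal E_l\|\big)\,d\tau .
\end{equation}
Let $D(t)=\limsup_{j,l\to\infty}\sup_{\tau\le t}\|f_j(\tau)-f_l(\tau)\|$, a bounded nondecreasing function. By the weak lower semicontinuity of the norm and Fatou's lemma,
\[
\limsup_j\int_0^t\|f_j-f\|\,d\tau\le\limsup_{j,l}\int_0^t\|f_j-f_l\|\,d\tau\le\int_0^tD\,d\tau .
\]
Together with \eqref{frozen} and \eqref{cauchy}, this gives $D(t)\le C\int_0^tD\,d\tau$, so $D=0$. The subsequence therefore converges in $C([0,T];L^1)$ for every $T<T_0$. By Lemma \ref{approx}, $f$ is a strong solution with $f\le N$, and Lemma \ref{barrier} bounds its mass density. \cqfd

\section{Conservation of mass, momentum and energy.}\label{cons}
Let $f$ be a strong solution with initial value $f_0$ and $f(t)\in\K$ for $t\le T$. Take $\psi=\min\{|v|^2,L\}$. Since $Q(f)\le\alpha^{-2}G(f)$, inequality \eqref{mom} gives
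\[
\int\psi f(t)\,dxdv\le\int|v|^2f_0\,dxdv+C\int_0^t\!\!\int\psi f\,dxdvd\tau .
\]
By Gronwall's lemma and $L\to\infty$, the energy is bounded on $[0,T]$. As $f_*\le\bar N(v_*)$, so is
\[
\int(1+|v|^2+|v_*|^2)Bff_*\,dxdvdv_*dn\le C\int(1+|v|^2)f\,dxdv .
\]
Hence the gain and loss terms are both integrable against $\phi=1,v_1,v_2,v_3,|v|^2$. The symmetries then give
\[
\int\phi\,Q(f)\,dxdv=\frac12\int Bff_*F(f')F(f'_*)(\phi'+\phi'_*-\phi-\phi_*)\,dxdvdv_*dn=0 .
\]
Multiplying $f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp\,d\tau$ by $\phi$ and integrating completes the proof of Theorem \ref{th-ex}. \cqfd

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.
\bibitem{A} L. Arkeryd, \emph{A quantum Boltzmann equation for Haldane statistics and hard forces; the space-homogeneous initial value problem}, Comm. Math. Phys. 298 (2010), 573--583.
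\bibitem{AN1} L. Arkeryd, A. Nouri, \emph{Well-posedness of the Cauchy problem for a space-dependent anyon Boltzmann equation}, SIAM J. Math. Anal. 47 (2015), 4720--4742.
\bibitem{AN2} L. Arkeryd, A. Nouri, \emph{On a Boltzmann equation for Haldane statistics}, Kinet. Relat. Models 12 (2019), 323--346. The comments above refer to arXiv:1711.10357.
\bibitem{BBM} R. K. Bhaduri, R. S. Bhalerao, M. V. N. Murthy, \emph{Haldane exclusion statistics and the Boltzmann equation}, J. Stat. Phys. 82 (1996), 1659--1668.
\bibitem{D} J. Dolbeault, \emph{Kinetic models and quantum effects: a modified Boltzmann equation for Fermi-Dirac particles}, Arch. Ration. Mech. Anal. 127 (1994), 101--131.
\bibitem{F} P. Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. 74 (1913), 278--300.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
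\bibitem{H} F. D. M. Haldane, \emph{``Fractional statistics'' in arbitrary dimensions: a generalization of the Pauli principle}, Phys. Rev. Lett. 67 (1991), 937--940.
\bibitem{KS} S. Kaniel, M. Shinbrot, \emph{The Boltzmann equation. I. Uniqueness and local existence}, Comm. Math. Phys. 58 (1978), 65--84.
\bibitem{L} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications I, III}, J. Math. Kyoto Univ. 34 (1994), 391--427, 539--584.
\end{thebibliography}

\end{document}
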